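\documentclass[reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsthm,amssymb,mathtools}
\usepackage[unicode]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sloc}{\mathrm{sloc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Spectral multipliers on arbitrary two-step groups]{$p$-specific spectral multiplier estimates on arbitrary two-step stratified Lie groups}
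\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $L^p$-spectral multiplier and Bochner--Riesz estimates in the range $1\le p\le 6/5$ for every sub-Laplacian on every two-step stratified Lie group. The $L^2$-Sobolev regularity required is $s>D(1/p-1/2)$, where $D$ is a volume growth exponent of the Lie algebra. We show that $D$ is the topological dimension, so that this order is sharp, for all groups of constant rank, for all groups whose second layer has dimension at most four, and for all direct products of such groups. On the free two-step group on four generators, whose dimension is $10$, we prove that the sharp order is $13(1/p-1/2)-1/2$. The proofs localize the pieces of a multiplier to approximate subgroups and add them up at a cost governed by the volume of the union of these subgroups.
\end{abstract}

\maketitle

\section{Introduction}

For the Laplacian $\Delta$ on $\R^d$, the $L^p$-boundedness of $F(-\Delta)$ is governed by the norms
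\[
\|F\|_{L^2_{s,\sloc}}=\sup_{t>0}\|F(t\,\cdot)\eta\|_{L^2_s(\R)},
\]
where $0\ne\eta\in C_c^\infty((0,\infty))$ and $L^2_s$ is the Sobolev space of order $s$. By the Mikhlin--Hörmander theorem, any order $s>d/2$ suffices for all $1<p<\infty$. For a single exponent $1<p\le 2(d+1)/(d+3)$, the order $s>d(1/p-1/2)$ is enough \cite{Fe73,Ch85,Se86}. Such a \textit{$p$-specific} estimate does not follow by interpolation between $p=1$ and $p=2$, and it gives the sharp index for Bochner--Riesz summability.

Now let $G=\R^{d_1}\times\R^{d_2}$ be a two-step stratified Lie group, with group law
\[
(x,u)(x',u')=(x+x',u+u'+\tfrac12[x,x']),
\]
topological dimension $d=d_1+d_2$ and homogeneous dimension $Q=d_1+2d_2$. For $\mu\in\R^{d_2}$, the skew-symmetric matrix $J_\mu$ is defined by $\langle J_\mu x,x'\rangle=\langle\mu,[x,x']\rangle$. The map $\mu\mapsto J_\mu$ is injective. We consider the sub-Laplacian
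\[
L=-(X_1^2+\dots+X_{d_1}^2)
\]
given by the left-invariant vector fields of a basis of the first layer, which we take as the standard basis of $\R^{d_1}$.

The Mikhlin--Hörmander theorem holds for $L$ when $s>Q/2$ \cite{Ch91,MaMe90}, and the optimal threshold lies in $[d/2,Q/2)$ \cite{MM16}. It equals $d/2$ on Heisenberg type and Métivier groups \cite{MSt94,He93}, on the free group $N_{3,2}$ \cite{MM13}, for certain sub-Laplacians on Heisenberg--Reiter and related groups \cite{Ma15}, and whenever $d_2\le2$ or $d\le7$ \cite{MM14}. Yang \cite{Ya26} has recently shown that the threshold can exceed $d/2$ and can depend on the choice of $L$.

For fixed $p$, the order $d(1/p-1/2)$ is always necessary \cite{MMN23}. Niedorf proved that any larger order suffices, in certain ranges of $p$, on Heisenberg type and Métivier groups with $d_2\ge2$ \cite{Ni24,Ni25M}. The Heisenberg groups, which have no restriction theorem of Stein--Tomas type \cite{Mu90}, were treated by Müller, Niedorf, Seeger and Stovall \cite{MNSS26}. In all these cases $J_\mu$ is invertible for $\mu\neq0$. In \cite{Ni25D}, Niedorf asks whether $p$-specific estimates also hold on the degenerate groups for which the threshold $d/2$ is known. He obtains them for some $p>1$ under three hypotheses. The matrices $J_\mu$ must split into fixed blocks of constant rank with one nonzero frequency each, their kernels must be abelian, and their rank must exceed $d_2-1$. This leaves out $N_{3,2}$, and every group on which the rank of $J_\mu$ varies.

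The purpose of this article is to prove $p$-specific estimates with no hypothesis on $G$ or $L$, and with the sharp order on all the classes of groups listed above. The order is expressed through the following sets. For $\mu,\nu\in\R^{d_2}$, put
\begin{equation}\label{eq:norm}
\|\nu\|_\mu=\inf\{|B|+|C| : J_\nu=J_\mu B+B^\intercal J_\mu+C\},
\end{equation}
where $B,C$ are real matrices and $|\cdot|$ is the operator norm. Let $P(\mu)=E(\mu)\times\Gamma(\mu)$, where
\begin{align*}
E(\mu)&=\{x\in\R^{d_1}:|x|\le1,\ |J_\mu x|\le1\},\\
\Gamma(\mu)&=\{u\in\R^{d_2}:|\langle\nu,u\rangle|\le\|\nu\|_\mu\text{ for all }\nu\}.
\end{align*}
For $\Omega\subseteq\R^{d_2}$, we write $P(\Omega)=\bigcup_{\mu\in\Omega}P(\mu)$.

\begin{definition}
Let $D(G)$ be the least number $D\ge d$ with the following property. For all $\eps>0$ and $\tau\ge1$, the ball $\{|\mu|\le\tau\}$ can be covered by at most $C_\eps\tau^\eps$ Borel sets $\Omega$, each satisfying
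\[
|\Omega|\,|P(\Omega)|\le C_\eps\tau^{D-d+\eps}.
\]
\end{definition}

The sets $P(\mu)$ are uniformly bounded, so $d\le D(G)\le Q$. A change of bases in the two layers alters them only up to bounded dilations. Hence $D(G)$ does not depend on $L$.

\begin{theorem}\label{thm:main}
Let $L$ be any sub-Laplacian on any two-step stratified Lie group $G$. Let $1\le p\le6/5$ and $s(p)=D(G)(1/p-1/2)$.
\begin{enumerate}
\item If $p>1$ and $s>s(p)$, then every bounded Borel function $F$ satisfies
\[
\|F(L)\|_{p\to p}\le C_{p,s}\|F\|_{L^2_{s,\sloc}}.
\]
\item If $\delta>s(p)-1/2$, then $\sup_{t>0}\|(1-tL)_+^\delta\|_{p\to p}<\infty$.
\end{enumerate}
\end{theorem}

The same bounds hold on $L^{p'}$ by duality. When $D(G)=d$, the order $s(p)$ is sharp by \cite{MMN23}. Our second result shows that this happens in wide generality.

\begin{theorem}\label{thm:D}
Let $\varrho=\min_{\mu\ne0}\rank J_\mu$.
\begin{enumerate}
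\item If the rank of $J_\mu$ is constant for $\mu\ne0$, then $D(G)=d$.
\item We always have $D(G)\le\max\{d,\,Q-\varrho-2\}$. In particular, $D(G)=d$ if $\varrho\ge d_2-2$, which is the case whenever $d_2\le4$ or $d\le8$.
\item The property $D(G)=d$ is preserved under direct products, and under products with $\R^n$.
\end{enumerate}
\end{theorem}

Part (1) covers the Métivier groups, $N_{3,2}$, all Heisenberg--Reiter groups and all groups in \cite{Ma15,Ni25D}. Part (2) covers the cases $d_2\le2$ and $d\le7$. Thus the question from \cite{Ni25D} has a positive answer on each of these classes, for every sub-Laplacian.

Some hypothesis is needed to reach the order $d(1/p-1/2)$. In fact, the sharp order need not be a constant multiple of $1/p-1/2$.

\begin{theorem}\label{thm:free}
Let $G=N_{4,2}$ be the free two-step group on four generators, so that $d=10$, and let $1\le p\le 6/5$. Then both statements of Theorem~\ref{thm:main} hold with
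\[
s(p)=13\Big(\frac1p-\frac12\Big)-\frac12 .
\]
The first fails for $s<s(p)$, and the second fails for $0\le\delta<s(p)-1/2$.
\end{theorem}

These results have two limitations. First, we do not claim that $6/5$ is optimal. It improves on the exponent $8/7$ of \cite{MNSS26} for the first Heisenberg group, but longer ranges are known on special groups of higher dimension (see also Remark~\ref{rem:range}). Second, $D(G)/2$ cannot always be the exact Mikhlin--Hörmander threshold, since by \cite{Ya26} that threshold may depend on $L$. We do not decide whether the threshold $d/2$ by itself implies the $p$-specific estimates.

As in the argument of Fefferman and Stein \cite{Fe73}, we combine $L^p$--$L^2$ estimates with Hölder's inequality. We decompose the central frequencies into the same sectors as \cite{Ni25D}, and add three ingredients. The first is a restriction type estimate on each sector which has essentially no loss when $J_\mu$ is degenerate. The second is a localization of each piece to a dilate of $P(\mu)$, proved without differentiating eigenvalues or eigenprojections. The third is a summation lemma that replaces the triangle inequality over the sectors, so that only the volume of the union of the supports enters.

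\subsection*{Structure of the paper}
Section~\ref{sec:prelim} recalls Mehler's formula and lists the properties of the sets $P(\mu)$. The restriction type estimate is proved in Section~\ref{sec:restriction}. Section~\ref{sec:reduction} reduces matters to dyadic multipliers, whose kernels are localized in Section~\ref{sec:local}. The three theorems are proved in Sections~\ref{sec:proof}, \ref{sec:volume} and~\ref{sec:free}.

\subsection*{Notation}
Throughout, $1\le p<2$ and
\[
\gamma=2/p-1,\qquad\text{so that}\qquad 1-\gamma=2/p'.
\]
Thus $p\le6/5$ means $\gamma\ge2/3$. Hölder's inequality gives, for positive weights $v$,
\begin{equation}\label{eq:holder}
\|f\|_p\le\|f\|_1^\gamma\|f\|_2^{1-\gamma},\qquad
\|f\|_p^2\le\|v\|_1^\gamma\int|f|^2v^{-\gamma}.
\end{equation}
We write $|A|$ for the outer Lebesgue measure of a set $A$, and $tA$ for its Euclidean dilate. For $A\subseteq G$, the sets $gA$ and $A^k$ are formed with the group law. The notation $a\lesssim b$ means $a\le Cb$, and $a\sim b$ means $a\lesssim b\lesssim a$. Given a large parameter $R$, we write $a\lessapprox b$ if $a\le C_\eps R^\eps b$ for all $\eps>0$. A quantity is \textit{negligible} if it is $O(R^{-N})$ for all $N$.

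\section{Preliminaries}\label{sec:prelim}

\subsection{Mehler's formula}
Let $\bU=-i\nabla_u$ and $f^\mu(x)=\int f(x,u)e^{-i\langle\mu,u\rangle}du$. The joint functional calculus of $L$ and $\bU$ satisfies $(F(L,\bU)f)^\mu=F(L^\mu,\mu)f^\mu$, where
\[
L^\mu=-\sum_j\big(\partial_{x_j}+\tfrac i2(J_\mu x)_j\big)^2.
\]
Split $\R^{d_1}$ orthogonally into $\ker J_\mu$ and invariant planes on which $J_\mu^2=-b^2$ for some frequency $b>0$. Then $L^\mu$ is the sum of the Laplacian on the kernel and of planar twisted Laplacians with eigenvalues $(2k+1)b$, $k\ge0$. In particular $L^\mu\ge|J_\mu|\gtrsim|\mu|$.

For $\Re z>0$, let $\cH_z$ be the convolution kernel of $e^{-zL}$. By Mehler's formula (see \cite[Proposition~4]{MM16} and \cite[Lemma~2.1]{Ya26}), $\cH_z^\mu(x)$ is a product. Each coordinate $x_0$ in $\ker J_\mu$ contributes the factor $(4\pi z)^{-1/2}e^{-x_0^2/(4z)}$. The component $y$ of $x$ in a plane of frequency $b$ contributes
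\begin{equation}\label{eq:mehler}
\frac{b}{4\pi\sinh(zb)}\,e^{-\frac14b\coth(zb)|y|^2}
=\frac b{2\pi}\sum_{k\ge0}e^{-z(2k+1)b}\cL_k(\tfrac12b|y|^2).
\end{equation}
Here $\cL_k(t)=L_k(t)e^{-t/2}$ is the $k$-th Laguerre function, and $|\cL_k|\le1$ on $[0,\infty)$. We will use that, for real $a,a'$,
\begin{equation}\label{eq:sinh}
|\sinh(a+ia')|^2=\sinh^2a+\sin^2a',\qquad
\Re\coth(a+ia')=\frac{\sinh2a}{2|\sinh(a+ia')|^2}.
\end{equation}

By Hulanicki's theorem \cite{Hu84}, the kernel of $F(L)$ is a Schwartz function if $F\in C_c^\infty(\R)$. For $F$ supported in a fixed compact set, each of its seminorms is bounded by some $C^k$-norm of $F$.

\subsection{The sets \texorpdfstring{$P(\mu)$}{P(mu)}}
These sets are convex and symmetric. Let $b(\mu)=\min_{|x|=1}|J_\mu x|$ be the smallest singular value of $J_\mu$. It may be zero.

\begin{lemma}\label{lem:P}
The following hold uniformly in $\mu$.
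\begin{enumerate}
\item $(1+|\mu|)^{-1}|\nu|\lesssim\|\nu\|_\mu\lesssim|\nu|$.
\item $[x,x']\in2\Gamma(\mu)$ for all $x,x'\in E(\mu)$.
\item If $\mu'=t\mu+O(1)$ with $t\sim1$, then $\|\cdot\|_{\mu'}\sim\|\cdot\|_\mu$ and $P(\mu')\subseteq CP(\mu)$.
\item If $1\le\beta\lesssim1+b(\mu)$, then $P(\mu)\subseteq C\beta^{-1}P(\mu/\beta)$.
\item If $\Pi_b$, $b\ge0$, is the orthogonal projection onto $\ker(J_\mu^2+b^2)$, then
\[
\|\nu\|_\mu\lesssim\max_{b\ge b'}\frac{|\Pi_bJ_\nu\Pi_{b'}|}{1+b}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (3) are immediate from the definitions. With $B,C$ as in \eqref{eq:norm}, we have $|\langle J_\nu x,x'\rangle|\le2|B|+|C|$ for $x,x'\in E(\mu)$, which gives (2).

Let $J_\mu^+$ be the inverse of $J_\mu$ on its range, extended by zero on its kernel. For a skew-symmetric matrix $X$, direct computation gives
\begin{equation}\label{eq:solve}
J_\mu B+B^\intercal J_\mu=X-\Pi_0X\Pi_0\qquad\text{if }B=\tfrac12J_\mu^+X(I+\Pi_0).
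\end{equation}
In (4) we may assume $b(\mu)\gtrsim\beta$, since otherwise (3) applies. Then $|x|\lesssim1/\beta$ on $E(\mu)$. Applying \eqref{eq:solve} to the matrix $C$ in the definition of $\|\nu\|_{\mu/\beta}$, we get $\|\nu\|_\mu\lesssim\beta^{-1}\|\nu\|_{\mu/\beta}$. This proves (4).

For (5), write $J_\nu$ as a bounded combination of matrices $X-X^\intercal$ with $X=\Pi_bJ_\nu\Pi_{b'}$ and $b\ge b'$. If $b\le1$, we put this term into $C$. Otherwise it equals $J_\mu B+B^\intercal J_\mu$ with $B=J_\mu^+X$, and $|B|=|X|/b$.
\end{proof}

\section{Restriction type estimates on sectors}\label{sec:restriction}

Fix $\psi\in C_c^\infty((1/8,8))$ with $0\le\psi\le1$ and $\psi=1$ on $[1/4,4]$. For $R\ge2$ a power of two, we study the operators
\begin{equation}\label{eq:T}
T=\psi(L)m(L)e^{-L},\qquad\text{where }\|m\|_2=1\text{ and }\supp\hat m\subseteq[-R,R].
\end{equation}
All constants are independent of $R$ and $m$. If $I$ runs through disjoint intervals of length $h$, then
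\begin{equation}\label{eq:sampling}
\sum_I\sup_I|m|^2\le h^{-1}\|m\|_2^2+2\|mm'\|_1\lesssim h^{-1}+R.
\end{equation}

\subsection{A decomposition into sectors}\label{sec:sectors}
There is a power of two $r_*\ge1$ such that $\psi(L^\mu)=0$ for $|\mu|\ge r_*$. We cover the ball $\{|\mu|\le r_*\}$ by \textit{sectors} $\theta$. One of them is the ball $\{|\mu|\le2/R\}$, with center $\mu_\theta=0$. The others are the sets
\[
\theta=\big\{\mu: r/2\le|\mu|\le2r,\ \big|\mu/|\mu|-\omega\big|\le(Rr)^{-1}\big\},\qquad\mu_\theta=r\omega,
\]
where $r\in[2/R,r_*]$ is a power of two and $\omega$ runs through a maximal $(2Rr)^{-1}$-separated subset of the unit sphere. Such a sector is comparable to a box of size $r\times R^{-1}\times\dots\times R^{-1}$.

Choose a partition of unity $\zeta_\theta$ on $\{|\mu|\le r_*\}$ with $\supp\zeta_\theta\subseteq\theta$, and functions $\tilde\zeta_\theta$ equal to $1$ on $\theta$, all smoothly adapted to these boxes. They have the following standard properties.
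\begin{enumerate}
\item[(S1)] Every $\mu\in\theta$ has the form $t\mu_\theta+O(1/R)$ with $t\sim1$, and $|\partial^\alpha\zeta_\theta|\le C_\alpha R^{|\alpha|}$.
\item[(S2)] There are $O(R^{d_2})$ sets $\theta$, and the supports of the $\tilde\zeta_\theta$ have bounded overlap.
\item[(S3)] The inverse Fourier transform of $\tilde\zeta_\theta$ has $L^1$-norm $O(1)$. For each $\eps>0$, its $L^1$-norm on $\{|u|>R^{1+\eps}\}$ is negligible.
\end{enumerate}
We put
\[
T_\theta=T\zeta_\theta(\bU),\qquad\beta_\theta=1+Rb(\mu_\theta).
\]
Then $T=\sum_\theta T_\theta$, and $1+Rb(\mu)\sim\beta_\theta$ on $\theta$.

\begin{theorem}\label{thm:restriction}
If $1\le p\le6/5$, then $\|T_\theta\|_{p\to2}^2\lessapprox\beta_\theta|\theta|^\gamma$ for every sector $\theta$.
\end{theorem}

The factor $\beta_\theta$ is large only where $J_\mu$ is far from degenerate. There it will be compensated by Lemma~\ref{lem:P}(4).

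\subsection{A fixed direction}
For a unit vector $\omega$, let $G_\omega=\R^{d_1}\times\R$ be the quotient of $G$ by $\omega^\perp$. Denote its coordinates by $(x,v)$, its sub-Laplacian by $L_\omega$, and put $U=-i\partial_v$. At central frequency $\sigma$, the operator $L_\omega$ acts as $L^{\sigma\omega}$. Fix a nonnegative $\chi\in C_c^\infty((1/2,4))$ with $\chi=1$ on $[1,2]$.

\begin{lemma}\label{lem:cluster}
Let $1\le p\le6/5$, $\lambda\in[1/8,8]$ and $0<r,h\lesssim1$. If $h\ge rb(\omega)$, then, uniformly in $\omega$,
\[
\|\mathbf 1_{[\lambda,\lambda+h]}(L_\omega)\mathbf 1_{[r,2r]}(U)\|_{p\to2}^2\le C_\eps h^{1-\eps}r^\gamma\qquad\text{for all }\eps>0.
\]
\end{lemma}

\begin{proof}
Take a Schwartz function $\eta\ge0$ with $\eta\ge1$ on $[0,1]$ and $\supp\hat\eta\subseteq[-1/8,1/8]$. The left-hand side is at most a constant times the $L^p\to L^{p'}$ norm of
\[
\eta\Big(\frac{L_\omega-\lambda}h\Big)e^{-L_\omega}\chi(U/r)
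=\frac h{2\pi}\int\hat\eta(ht)e^{-it\lambda}e^{-(1-it)L_\omega}\chi(U/r)\,dt.
\]
Since $|\cH_{1-it}^\mu|\lesssim1$, the part $|t|\le1$ of the integral has norm $O(r^\gamma)$. Let $S_\rho$ be the part $\rho\le t\le2\rho$, where $1\le\rho\le1/(8h)$ is a power of two. Negative $t$ are treated in the same way. Clearly $\|S_\rho\|_{2\to2}\lesssim\rho$. We claim that the kernel
\begin{equation}\label{eq:Srho}
\frac1{2\pi}\int_\rho^{2\rho}\!\!\int\hat\eta(ht)e^{-it\lambda}\,\cH_{1-it}^{\sigma\omega}(x)\,e^{i\sigma v}\chi(\sigma/r)\,d\sigma\,dt
\end{equation}
of $S_\rho$ is $O(r\rho^{-1/2+\eps})$. Interpolation then gives $\|S_\rho\|_{p\to p'}\lesssim r^\gamma\rho^{1-3\gamma/2+\eps}\le r^\gamma\rho^\eps$, and the lemma follows by summing over $\rho$.

Call a singular value $b$ of $J_\omega$ \textit{slow} if $8\rho rb\le1$. By assumption $b(\omega)$ is slow. We count singular values with multiplicity.

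\smallskip
\textit{Case 1: At least two singular values are slow.} We substitute $s=\sigma t$, a change of variables familiar from the wave equation on Heisenberg type groups \cite{MSe15}. Then $\rho r/2\le s\le8\rho r$. Let $b_1,\dots,b_{d_1}$ be the singular values. In coordinates that diagonalize $J_\omega^2$,
\[
\cH_{1-it}^{\sigma\omega}(x)=e^{-\sigma\Psi(\sigma)}\prod_j\Big(\frac{\sigma q_j}{4\pi}\Big)^{1/2},\qquad\Psi(\sigma)=\frac14\sum_jc_jx_j^2,
\]
with continuous branches of the roots, where
\[
q_j=\frac{b_j}{\sinh((\sigma-is)b_j)},\qquad c_j=b_j\coth((\sigma-is)b_j).
\]
Both equal $1/(\sigma-is)$ if $b_j=0$. Fix $s$ and let $\sigma$ vary in $[r/2,4r]$. By \eqref{eq:sinh},
\[
|q_j(\sigma)|\sim|q_j(r)|\lesssim1/r,\qquad|c_j|\lesssim|q_j|,\qquad\Re c_j\sim r|q_j|^2,
\]
and $\sigma|q_j|\lesssim1/\rho$ if $b_j$ is slow. Moreover $q_j'=-q_jc_j$ and $c_j'=-q_j^2$. With $N=r^2\sum_j|q_j(r)|^2x_j^2$ and $y=\Im\Psi(r)$, we obtain
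\[
\Re(\sigma\Psi)\sim N,\qquad\big|\partial_\sigma\big(\sigma(\Psi-iy)\big)\big|\lesssim N/r.
\]
Since $Ne^{-cN}$ is bounded and two of the $b_j$ are slow, it follows that
\[
\cH_{1-it}^{\sigma\omega}(x)=e^{-i\sigma y}w(\sigma),\qquad|w|+r|w'|\lesssim1/\rho,
\]
where $y$ and $w$ depend on $s$ and $x$.

Now write \eqref{eq:Srho} in the variables $(s,t)$, with $d\sigma=ds/t$. For fixed $s$, the $t$-integral has phase $-\lambda t+a/t$, where $a=s(v-y)$. Its amplitude has supremum and total variation $O(\rho^{-2})$. If $|a|\le\lambda\rho^2/2$, the derivative of the phase is monotone and of size $\gtrsim1$. Otherwise its second derivative has size $\gtrsim1/\rho$. By van der Corput's lemma, the $t$-integral is $O(\rho^{-3/2})$. Integration in $s$ gives $O(r\rho^{-1/2})$.

\smallskip
\textit{Case 2: Exactly one singular value is slow.} Nonzero singular values have even multiplicity. Hence $\ker J_\omega$ is a line, and its complement consists of $n\ge1$ planes with frequencies $b_j>1/(8\rho r)$. Let $y_j$ be the components of $x$ in these planes. For $k=(k_1,\dots,k_n)$, put $\Lambda_k=\sum_j(2k_j+1)b_j$ and
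\[
w_k(\sigma)=\chi(\sigma/r)e^{-\sigma\Lambda_k}\prod_{j=1}^n\sigma b_j\,\cL_{k_j}(\tfrac12\sigma b_j|y_j|^2).
\]
The kernel direction contributes a factor $O(\rho^{-1/2})$ that is independent of $\sigma$. By \eqref{eq:mehler}, the modulus of \eqref{eq:Srho} is therefore at most a constant times
\begin{equation}\label{eq:case2}
\rho^{-1/2}\sum_k\int_\R|\hat w_k(-v-t\Lambda_k)|\,dt=\rho^{-1/2}\sum_k\Lambda_k^{-1}\|\hat w_k\|_1.
\end{equation}
The Laplace transform of $L_k$ is $(s-1)^ks^{-k-1}$. So the Fourier transform of $\cL_k(|\cdot|)$ is
\[
2\Re\frac{(i\xi-1/2)^k}{(i\xi+1/2)^{k+1}}.
\]
This is $O((1+|\xi|)^{-1})$ everywhere and $O((k+1)\xi^{-2})$ for $|\xi|\ge k+1$. Its $L^1$-norm is thus $O(\log(2+k))$. The norm $w\mapsto\|\hat w\|_1$ is dilation invariant and submultiplicative up to a constant, whence
\[
\|\hat w_k\|_1\lesssim e^{-r\Lambda_k/4}\prod_{j=1}^nrb_j\log(2+k_j).
\]
Using $\Lambda_k\ge(2k_1+1)b_1$ and $1/(8\rho)<rb_j\lesssim1$, we can sum in each $k_j$ separately. This bounds \eqref{eq:case2} by $Cr\rho^{-1/2}\log^{n+1}(2+\rho)$.
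\end{proof}

\subsection{Proof of Theorem \ref{thm:restriction}}
Let $f_\omega(x,v)$ be the integral of $f(x,\cdot)$ over the hyperplane $\langle\omega,u\rangle=v$, so that $(f_\omega)^\sigma=f^{\sigma\omega}$. Put $\cR_\omega f=\chi(U/r)f_\omega$, and give the unit sphere the measure $d\varpi=r^{d_2-1}d\omega$. The inequality
\[
\big\|\,\|\cR_\omega f\|_{L^p(G_\omega)}\big\|_{L^{p'}(\varpi)}\lesssim\|f\|_p
\]
holds for $p=1$ by Fubini's theorem and for $p=2$ by Plancherel's theorem. It follows for $1<p<2$ by interpolation.

Let $V$ be a cap with $rb(\omega)\le h$ on $V$, and let $I=[\lambda,\lambda+h]$. Polar coordinates, Lemma~\ref{lem:cluster} and Hölder's inequality give
\begin{align*}
\int_{[r,2r]V}\|\mathbf 1_I(L^\mu)f^\mu\|_2^2\,d\mu
&\lesssim h^{1-\eps}r^\gamma\int_V\|\cR_\omega f\|_p^2\,d\varpi\\
&\lesssim h^{1-\eps}\,\big|[r,2r]V\big|^\gamma\|f\|_p^2.
\end{align*}
We take $h=C\beta_\theta/R$. The sector $\theta$ is a union of two such sets $[r,2r]V$ or, if it is the central ball, of a sequence of them with geometrically decreasing measures. Hence the last estimate also holds with $\theta$ in place of $[r,2r]V$. We tile $\supp\psi$ by intervals $I$, multiply by $\sup_I|m|^2$, and sum using \eqref{eq:sampling}. Since $hR\sim\beta_\theta$, the theorem follows. \qed

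\section{Reduction to dyadic spectral multipliers}\label{sec:reduction}

The following reduction is standard. It goes back to Carbery and Seeger \cite{Ca86,Se88}; compare \cite[Corollary~6.2]{Ni24}. We include the proof in the form we need.

\begin{proposition}\label{prop:reduction}
Let $1<p_0<2$, and let $p\mapsto s(p)\ge1/2$ be continuous on $[1,p_0]$. Suppose that the operators \eqref{eq:T} satisfy
\begin{equation}\label{eq:dyadic}
\|T\|_{p\to p}\lessapprox R^{s(p)}\qquad\text{for }1\le p\le p_0.
\end{equation}
Then both statements of Theorem~\ref{thm:main} hold with this function $s(p)$, for $1\le p\le p_0$.
\end{proposition}

\begin{proof}
Let $\supp F\subseteq[1/4,4]$. A Littlewood--Paley decomposition gives $e^\lambda F(\lambda)=\sum_Rm_R(\lambda)$ with $\supp\hat m_R\subseteq[-R,R]$ and $\|m_R\|_2\lesssim R^{-s}\|F\|_{L^2_s}$. By \eqref{eq:dyadic} and dilation invariance,
\begin{equation}\label{eq:compact}
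\sup_{t>0}\|F(tL)\|_{p\to p}\lesssim\|F\|_{L^2_s}\qquad\text{for }s>s(p).
\end{equation}
On $[0,\infty)$, the function $(1-\lambda)_+^\delta$ is the sum of a function in $C_c^\infty(\R)$ and a function supported in $[1/4,1]$ that lies in $L^2_s$ for all $s<\delta+1/2$. This proves (2).

For (1), it suffices to prove weak type $(p,p)$. Indeed, we can then lower $p$ slightly and interpolate with $L^2$. Let $s(p)<s'<s$ and $\|F\|_{L^2_{s,\sloc}}=1$. On $(0,\infty)$, write $F=\sum_{\iota\ge0}\sum_{j\in\mathbb Z}F_{\iota,j}(2^j\,\cdot)$, where $\supp F_{\iota,j}\subseteq[1/4,4]$ and $\|F_{\iota,j}\|_{L^2_\sigma}\le C_\sigma2^{\iota(\sigma-s)}$ for all $\sigma\ge0$. Fix $\iota$, and put $A_j=F_{\iota,j}(2^jL)$ and $a=2^{\iota(s'-s)}$. Then $\|A_j\|_{p\to p}\lesssim a$ by \eqref{eq:compact}, and $\|\sum_jA_j\|_{2\to2}\lesssim a$.

Given $\alpha>0$, take the $L^p$ Calderón--Zygmund decomposition $f=f_0+\sum_{k\ge1}f_k$ at height $\alpha/a$. The good part $f_0$ is handled by the $L^2$-bound. The other $f_k$ have mean zero and are supported in boundedly overlapping balls $B_k$ of radii $\sim2^{j_k/2}$, with
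\[
\|f_k\|_p^p\lesssim(\alpha/a)^p|B_k|,\qquad\sum_k|B_k|\lesssim(a/\alpha)^p\|f\|_p^p.
\]
By Hulanicki's theorem, $\|A_jf_k\|_{L^1(G\setminus2B_k)}\lesssim2^{C\iota-|j-j_k|/2}\|f_k\|_1$. Hence the terms with $|j-j_k|>C'(1+\iota)$ have total $L^1$-norm $\lesssim\alpha\sum_k|B_k|$ outside $\bigcup_k2B_k$.

For each of the $O(1+\iota)$ remaining values $n$ of $j-j_k$, we have
\[
\Big\|\sum_jA_j\sum_{j_k=j-n}f_k\Big\|_p^p\lesssim\sum_j\Big\|A_j\sum_{j_k=j-n}f_k\Big\|_p^p\lesssim a^p\|f\|_p^p.
\]
Here we used $\|\sum_j\psi(2^jL)h_j\|_p^p\lesssim\sum_j\|h_j\|_p^p$, which follows by interpolation between $p=1$ and $p=2$. Thus $\sum_jA_j$ has weak type $(p,p)$ with constant $O((1+\iota)a)$. These constants are summable in $\iota$.
\end{proof}

\section{A localization on both layers}\label{sec:local}

To each $\theta$ we attach the set
\[
P_\theta=\{(Rx,R^2u):(x,u)\in P(R\mu_\theta)\}.
\]
It is the unit ball of the norm
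\[
|(x,u)|_\theta=\max\Big\{|x|/R,\ |J_{\mu_\theta}x|,\ \sup\{|\langle\nu,u\rangle|:R^2\|\nu\|_{R\mu_\theta}\le1\}\Big\}.
\]
By parts (1) and (2) of Lemma~\ref{lem:P}, we have $|P_\theta|\lesssim R^Q$ and
\begin{equation}\label{eq:approx}
|(x,u)|_\theta\lesssim|x|+|u|/R,\qquad1+|gg'|_\theta\le(1+|g|_\theta)(1+|g'|_\theta).
\end{equation}
The second inequality says that $P_\theta$ is an approximate subgroup.

\begin{proposition}\label{prop:local}
The convolution kernel $\cK_\theta$ of $T_\theta$ satisfies
\[
|\cK_\theta(g)|\le C_NR^{1/2}(1+|g|_\theta)^{-N}\qquad\text{for all }N.
\]
\end{proposition}

As in \cite[Section~2.1]{Ya26}, we treat Mehler's formula at time $1-it$ as a function of the whole matrix $J_\mu$. The additional point is that the perturbations allowed by \eqref{eq:norm} are almost changes of basis.

\begin{lemma}\label{lem:holo}
There are $c,\eta>0$ with the following property. Let $|\mu|\lesssim1$, $|t|\le R$ and $R^2\|\nu\|_{R\mu}\le1$. Then $w\mapsto\cH_{1-it}^{\mu+w\nu}(x)$ extends holomorphically to the disc $|w|<\eta$, where it is bounded by $C\exp(-c|x|^2/R^2-c|J_\mu x|^2)$.
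\end{lemma}

\begin{proof}
Put $z=1-it$ and $A=iJ_\mu$, a Hermitian matrix. For any matrix $X$, let
\[
W(X)=\int_0^{2z}e^{sX}ds,
\]
integrated along the segment. Since $2W(A)^{-1}=A\coth(zA)-A$ and $x^\intercal Ax=0$, Mehler's formula reads
\begin{equation}\label{eq:matrix}
\cH_z^\mu(x)=(2\pi)^{-d_1/2}\det W(A)^{-1/2}\exp\big(-\tfrac12x^\intercal W(A)^{-1}x\big),
\end{equation}
with a branch of the root that is continuous in $\mu$. For bounded real $a$, \eqref{eq:sinh} gives
\[
|a|+R^{-1}\lesssim|W(a)|^{-1}\sim|W(-a)|^{-1}\lesssim1,\qquad\Re(a\coth(za))\sim|W(a)|^{-2}.
\]
Write $W=W(A)$ and $N=|W^{-1}x|^2$, and note that $W^\intercal=W(-A)$. The spectral theorem yields $|W^{-1}|\lesssim1$ and
\begin{equation}\label{eq:coercive}
\Re x^\intercal W^{-1}x\sim|(W^\intercal)^{-1}x|^2\sim N\gtrsim|x|^2/R^2+|J_\mu x|^2.
\end{equation}

Let $A'=A+iwJ_\nu$ with $|w|<\eta$. We claim that
\begin{equation}\label{eq:perturb}
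W(A')=W+O(\eta).
\end{equation}
By assumption, $J_\nu=J_\mu B+B^\intercal J_\mu+O(R^{-2})$ with $|B|\le1/R$. With $M=I+wB$, this gives $A'=M^\intercal AM+O(\eta R^{-2})$. Hence
\[
A'':=MA'M^{-1}=A+Y,\qquad Y=O(\eta R^{-1})A+O(\eta R^{-2}).
\]
For $s$ on the segment $[0,2z]$, we have $|e^{sA''}|\le e^{2|A|+|s||Y|}\lesssim1$. The matrix $V(s)=\int_0^se^{s'A}ds'$ satisfies $|V(s)|\lesssim R$ and $|AV(s)|=|e^{sA}-I|\lesssim1$. So $|YV(s)|\lesssim\eta/R$, and Duhamel's formula gives
\[
W(A'')-W=\int_0^{2z}e^{(2z-s)A''}YV(s)\,ds=O(\eta).
\]
Finally, $W(A')=M^{-1}W(A'')M$, where $|W(A'')|\lesssim R$ and $|M-I|\le\eta/R$. This proves \eqref{eq:perturb}.

For small $\eta$, it follows that $W(A')$ is invertible, with
\[
W(A')^{-1}=W^{-1}+W^{-1}O(\eta)W^{-1}.
\]
Thus $|\det W(A')|^{-1}\lesssim1$, and $\Re x^\intercal W(A')^{-1}x\gtrsim N$ by \eqref{eq:coercive}. Replacing $A$ by $A'$ in \eqref{eq:matrix} gives the desired extension.
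\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
For $|t|\le R$, the kernel of $e^{-(1-it)L}\zeta_\theta(\bU)$ is
\[
(2\pi)^{-d_2}\int\cH_{1-it}^\mu(x)\zeta_\theta(\mu)e^{i\langle\mu,u\rangle}d\mu.
\]
Let $R^2\|\nu\|_{R\mu_\theta}\le1$. Then $|\nu|\lesssim1/R$, so all derivatives $\partial_\nu^k\zeta_\theta$ are bounded. By (S1), Lemma~\ref{lem:P}(3), Lemma~\ref{lem:holo} and Cauchy's estimates,
\[
|\partial_\nu^k\cH_{1-it}^\mu(x)|\le C_k\exp(-c|x|^2/R^2-c|J_{\mu_\theta}x|^2)\qquad\text{for }\mu\in\theta.
\]
We integrate by parts in the direction $\nu$ that maximizes $|\langle\nu,u\rangle|$. This bounds the kernel by $C_N(1+|g|_\theta)^{-N}$. Integration against $\hat m(t)$ costs a factor $\|\hat m\|_1\lesssim R^{1/2}$. By \eqref{eq:approx}, convolution with the Schwartz kernel of $\psi(L)$ preserves the bound.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

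\subsection{Summation over approximate subgroups}
The next statement uses only (S1)--(S3). It therefore also applies when the sectors are replaced by cubes of side $\sim1/R$. Part (2) is needed only in Section~\ref{sec:free}.

\begin{proposition}\label{prop:sum}
Let $\Theta$ be any collection of the sets $\theta$. Put $S=\bigcup_{\theta\in\Theta}P_\theta$, $T_\Theta=\sum_{\theta\in\Theta}T_\theta$ and $\alpha_\theta=\|T_\theta\|_{p\to2}$. The following hold up to negligible multiples of $\|f\|_p$.
\begin{enumerate}
\item $\|T_\Theta f\|_p\lessapprox(\#\Theta\,|S|)^{\gamma/2}\max_{\theta\in\Theta}\alpha_\theta\;\|f\|_1^\gamma\|f\|_2^{1-\gamma}$.
\item If $\sum_{\theta\in\Theta}\alpha_\theta^2\|\tilde\zeta_\theta\hat\phi\|_2^2\le\Lambda^2\|\phi\|_p^2$ for all $\phi\in L^p(\R^{d_2})$, then
\[
\|T_\Theta f\|_p\lessapprox(R^{d_2}|S|)^{\gamma/2}\Lambda\|f\|_p.
\]
\end{enumerate}
\end{proposition}

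\begin{proof}
Fix $\eps>0$. Let $B=\{|x|\le1,\ |u|\le R^{1+\eps}\}$ and $A_\theta=CR^\eps P_\theta$, with $C$ so large that $B\subseteq A_\theta$. These sets are invariant under inversion, and $|B^2|\lesssim|B|$. By \eqref{eq:approx}, there is $M\lesssim R^{6d\eps}$ such that
\[
|A_\theta^6|\le M|A_\theta|,\qquad|S^*|\le M|S|,\qquad\text{where }S^*=\bigcup_{\theta\in\Theta}A_\theta^6.
\]
Truncate the kernel of $T_\theta$ to $A_\theta$, and the kernel of $\tilde\zeta_\theta(\bU)$ to $|u|\le R^{1+\eps}$. Call the resulting operators $T'_\theta$ and $Z_\theta$. By Proposition~\ref{prop:local} and (S3), the difference $T_\Theta-\sum_\theta Z_\theta T'_\theta Z_\theta$ has negligible norm on $L^p$, and $\alpha'_\theta=\|T'_\theta\|_{p\to2}$ differs negligibly from $\alpha_\theta$. By (S2), (S3) and Plancherel's theorem,
\begin{equation}\label{eq:orth}
\sum_\theta\|Z_\theta f\|_2^2\lesssim\|f\|_2^2,\qquad\Big\|\sum_\theta Z_\theta h_\theta\Big\|_2^2\lesssim\sum_\theta\|h_\theta\|_2^2.
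\end{equation}

Put $f_\theta=Z_\theta f$, $h_\theta=T'_\theta f_\theta$ and $H=\sum_\theta Z_\theta h_\theta$. We claim that every positive integrable function $v$ satisfies
\begin{equation}\label{eq:key}
\|H\|_p^2\lesssim(|S^*|\,\|v\|_1)^\gamma\sum_\theta\frac{(\alpha'_\theta)^2}{|A_\theta|}\int_G\frac{\|f_\theta\|^2_{L^p(aA_\theta^4)}}{\|v\|^\gamma_{L^1(aA_\theta^5)}}\,da.
\end{equation}
The values of $H$ on $gB$ depend only on the values of the $h_\theta$ on $gB^2$. Averaging over $g$, and using Jensen's inequality and \eqref{eq:orth}, we get
\[
\|H\|_p^p\lesssim\int_G\Big(\sum_\theta\Phi_\theta(g)\Big)^{p/2}dg,\qquad\Phi_\theta(g)=\frac1{|B|}\int_{gB^2}|h_\theta|^2.
\]
The weight $V(g)=\int_{gS^*}v$ has integral $|S^*|\,\|v\|_1$. By \eqref{eq:holder},
\[
\|H\|_p^2\lesssim(|S^*|\,\|v\|_1)^\gamma\sum_\theta\frac1{|A_\theta|}\int_G\int_{aA_\theta}\Phi_\theta(g)V(g)^{-\gamma}\,dg\,da.
\]
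For $g\in aA_\theta$ we have $aA_\theta^5\subseteq gS^*$, and so $V(g)\ge\|v\|_{L^1(aA_\theta^5)}$. Moreover,
\[
\int_{aA_\theta}\Phi_\theta\lesssim\int_{aA_\theta^3}|h_\theta|^2\le(\alpha'_\theta)^2\|f_\theta\|^2_{L^p(aA_\theta^4)}.
\]
This proves \eqref{eq:key}. By a limiting argument it extends to $v\ge0$, with $0/0=0$, provided each numerator vanishes where its denominator does.

For (1), take $v=|f|$. By \eqref{eq:holder} and (S3),
\[
\|f_\theta\|_{L^p(aA_\theta^4)}\lesssim\|f\|^\gamma_{L^1(aA_\theta^5)}\|f_\theta\|^{1-\gamma}_{L^2(aA_\theta^4)}.
\]
By Hölder's inequality in $a$, the integral in \eqref{eq:key} is $\lesssim M|A_\theta|\,\|f\|_1^\gamma\|f_\theta\|_2^{2(1-\gamma)}$. Hölder's inequality in $\theta$ and \eqref{eq:orth} then give
\[
\|H\|_p^2\lesssim M^2(\#\Theta\,|S|)^\gamma\max_\theta(\alpha'_\theta)^2\,\|f\|_1^{2\gamma}\|f\|_2^{2(1-\gamma)}.
\]

For (2), take $v=\mathfrak f^p$, where $\mathfrak f^2=\sum_\theta(\alpha'_\theta)^2|f_\theta|^2$. By \eqref{eq:holder}, the quotient in \eqref{eq:key} is at most $\int_{aA_\theta^4}|f_\theta|^2v^{-\gamma}$. Since $2-p\gamma=p$, we obtain
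\[
\|H\|_p^2\lesssim M^2|S|^\gamma\|\mathfrak f\|_p^2.
\]
For fixed $x$ and a cube $q\subseteq\R^{d_2}$ of side $R^{1+\eps}$, Hölder's inequality and the hypothesis give
\[
\|\mathfrak f(x,\cdot)\|_{L^p(q)}\le C_N|q|^{\gamma/2}(\Lambda+R^{-N})\|f(x,\cdot)\|_{L^p(q^*)},
\]
where $q^*$ is the concentric triple of $q$. It remains to sum the $p$-th powers over a tiling by such cubes and to integrate in $x$.
\end{proof}

\subsection{Grouping the sectors}
Let $1\le p\le6/5$ and $D=D(G)$. We first sort the sectors into $O(\log^2R)$ classes. In each class the measures $|\theta|$ are comparable, and $\beta\le\beta_\theta<2\beta$ for a fixed $\beta\ge1$.

By the definition of $D$, a ball of radius $CR$ containing all the sets $R\theta$ is covered by $n\lessapprox1$ sets $\Omega_i$ with $|\Omega_i|\,|P(\Omega_i)|\lessapprox R^{D-d}$. We assign each $\theta$ to an index $i$ such that $\Omega_i$ contains at least the fraction $1/n$ of $\beta^{-1}R\theta$. Altogether this gives $\lessapprox1$ classes. Let $\Theta$ be one of them, with index $i$.

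By bounded overlap,
\[
\sum_{\theta\in\Theta}|\theta|\lessapprox(\beta/R)^{d_2}|\Omega_i|.
\]
By parts (3) and (4) of Lemma~\ref{lem:P}, we have $P(R\mu_\theta)\subseteq C\beta^{-1}P(\Omega_i)$ for all $\theta\in\Theta$. Hence $|S|\lesssim R^Q\beta^{-d}|P(\Omega_i)|$, and
\[
|S|\sum_{\theta\in\Theta}|\theta|\lessapprox R^D\beta^{-d_1}.
\]
Theorem~\ref{thm:restriction} and Proposition~\ref{prop:sum}(1) now yield
\[
\|T_\Theta f\|_p\lessapprox\beta^{1/2}(R^D\beta^{-d_1})^{\gamma/2}\|f\|_1^\gamma\|f\|_2^{1-\gamma}.
\]
Since $d_1\ge2$ and $\gamma\ge2/3$, the exponent of $\beta$ is negative. Summing over the classes, we obtain
\[
\|T\mathbf 1_A\|_p\lessapprox R^{D(1/p-1/2)}|A|^{1/p}
\]
for all sets $A$ of finite measure.

For $p=1$ the preceding estimate is already of strong type. The Stein--Weiss interpolation theorem for restricted types gives \eqref{eq:dyadic} with $s(p)=D(1/p-1/2)$ for $1<p<6/5$. The case $p=6/5$ follows by interpolating a nearby exponent with $\|T\|_{2\to2}\lesssim R^{1/2}$, since we allow a loss $R^\eps$. Proposition~\ref{prop:reduction} completes the proof. \qed

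\section{Proof of Theorem \ref{thm:D}}\label{sec:volume}

The unit ball satisfies $|\Omega|\,|P(\Omega)|\lesssim1$. It therefore suffices to cover the annuli $\mathcal A=\{\tau\le|\mu|\le2\tau\}$, where $\tau\ge1$ is a power of two. In the three proofs below, $\lessapprox$ allows factors $C_\eps\tau^\eps$.

\subsection{Constant rank}
Let $\mu\ne0$, and let $\Pi_0$ be the projection onto $\ker J_\mu$. The Schur complement of the invertible block of $J_{\mu+t\nu}$ is $t\,\Pi_0J_\nu\Pi_0+O(t^2)$. If the rank is constant, this complement vanishes for small $t$, so $\Pi_0J_\nu\Pi_0=0$. By compactness, the nonzero singular values of $J_\mu$ are $\gtrsim|\mu|$. Hence \eqref{eq:solve} gives $\|\nu\|_\mu\lesssim|\nu|/|\mu|$. It follows that $P(\mathcal A)\subseteq\{|x|\le1,\ |u|\lesssim1/\tau\}$, and $|\mathcal A|\,|P(\mathcal A)|\lesssim1$.

\subsection{Direct products}
On $G'\times G''$ we have $\|(\nu',0)\|_{(\mu',\mu'')}\le\|\nu'\|_{\mu'}$, and likewise for the second factor. Thus $P(\mu',\mu'')\subseteq P(\mu')\times P(\mu'')$, and we may take products of coverings. A factor $\R^n$ contributes only its unit ball.

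\subsection{Varying rank}
We describe $\Gamma(\mu)$ by gradients of bounded polynomials, and control their Jacobians by Bézout's theorem and the area formula. A similar use of these two tools appears in \cite{KR18}. Write $n=d_2$.

\smallskip
\textit{Step 1: Polynomials.} For $\beta\in\{1,2,4,\dots,\tau\}$, put
\[
\cR_\beta(\mu)=(I-J_\mu/\beta)^{-1},\qquad q_\beta(\mu)=\det(I-J_\mu/\beta)\ge1.
\]
Then $\partial_\nu\cR_\beta=\beta^{-1}\cR_\beta J_\nu\cR_\beta$. Let $\mu\in\mathcal A$, and let $b\ge b'$ be singular values of $J_\mu$. Choosing $\beta\sim1+b$, we get $|\Pi_bJ_\nu\Pi_{b'}|\lesssim(1+b)|\partial_\nu\cR_\beta(\mu)|$. By Lemma~\ref{lem:P}(5),
\begin{equation}\label{eq:resolvent}
\|\nu\|_\mu\lesssim\max_\beta|\partial_\nu\cR_\beta(\mu)|.
\end{equation}
Since $|\cR_\beta|\le1$, every entry of $\cR_\beta$ has the form $a/q_\beta$, where $a$ is a polynomial of degree at most $d_1$ and $|a|\le q_\beta$ on $\R^n$. Let $\cZ$ consist of the polynomials $a/\sigma$ and $q_\beta/\sigma$, where $\sigma\in[1,C\tau^{d_1}]$ is a power of two. Then $\#\cZ\lessapprox1$.

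Since $q_\beta(\mu+\nu)\le(1+|J_\nu|)^{d_1}q_\beta(\mu)$, there is $C_0\ge2$ such that
\begin{equation}\label{eq:flat}
\sup_\Delta q_\beta\le C_0\,q_\beta(\mu)\qquad\text{for all }\beta
\end{equation}
whenever $\Delta$ is a unit cube containing $\mu$. For a dyadic cube $\Delta$ of any size, let $\Gamma_\Delta$ be the convex hull of the vectors
\[
\pm\nabla z(\mu'),\qquad\text{where }\mu'\in\Delta,\ z\in\cZ,\ \sup_\Delta|z|\le2C_0.
\]
Suppose $\mu\in\mathcal A\cap\Delta$ satisfies \eqref{eq:flat}. We apply the quotient rule in \eqref{eq:resolvent}, choosing $\sigma\le q_\beta(\mu)<2\sigma$. This gives $\|\nu\|_\mu\lesssim\sup_{u\in\Gamma_\Delta}\langle\nu,u\rangle$, and hence
\begin{equation}\label{eq:inclusion}
\Gamma(\mu)\subseteq C\,\Gamma_\Delta.
\end{equation}

\smallskip
\textit{Step 2: The total volume.} We claim that the dyadic cubes of a given side $\ell$ satisfy
\begin{equation}\label{eq:bezout}
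\sum_\Delta\ell^n|\Gamma_\Delta|\lessapprox1.
\end{equation}
The volume of a symmetric convex hull is bounded by a constant times the supremum of the determinants of $n$ of its generators. For $z_1,\dots,z_n\in\cZ$, consider the polynomial
\[
\mathcal D(\mu,v_1,\dots,v_n)=\det\big(\nabla z_1(\mu+v_1),\dots,\nabla z_n(\mu+v_n)\big)
\]
on the box where $\mu\in\Delta$ and $v_j\in[-\ell,\ell]^n$. Its degree is bounded, so the supremum of $|\mathcal D|$ is comparable to its average. If $|z_j|\le2C_0$ on $\Delta$, then $|z_j(\mu+v_j)|\le C_1$ on this box. Hence the sum in \eqref{eq:bezout} is at most a constant times
\[
\sum_{z_1,\dots,z_n\in\cZ}\ \sup_{v_1,\dots,v_n}\int_{\{\mu\,:\,|z_j(\mu+v_j)|\le C_1\ \forall j\}}|\mathcal D(\mu,v_1,\dots,v_n)|\,d\mu.
\]
The integrand is the Jacobian of $\mu\mapsto(z_j(\mu+v_j))_j$. By Bézout's theorem, each value has at most $d_1^n$ nondegenerate preimages. By the area formula each integral is $O(1)$, which proves \eqref{eq:bezout}.

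\smallskip
\textit{Step 3: The scale of a point.} For $\mu\in\mathcal A$, let $\ell(\mu)\in[1,\tau]$ be the largest side, at most $\tau$, of a dyadic cube $\Delta\ni\mu$ that satisfies \eqref{eq:flat}. We claim that
\begin{equation}\label{eq:level}
|\{\mu\in\mathcal A:\ell(\mu)=\ell\}|\lessapprox\ell\,\tau^{n-1}.
\end{equation}
This is trivial for $\ell=\tau$. If $\ell(\mu)=\ell<\tau$, then some $q=q_\beta$ takes a value at least $2q(\mu)$ within distance $C\ell$ of $\mu$. Fix a finite set of unit vectors on which no nonzero homogeneous polynomial of degree at most $d_1$ vanishes identically. By Taylor's formula, $|\partial_e^kq(\mu)|\gtrsim\ell^{-k}q(\mu)$ for some $k\ge1$ and some $e$ in this set.

So the polynomial $w\mapsto q(\mu+we)$ has a complex root with $|w|\lesssim\ell$. On each line parallel to $e$, such points $\mu$ form a set of length $O(\ell)$. Fubini's theorem gives \eqref{eq:level}.

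\smallskip
\textit{Step 4: The covering.} A cube of side $\ell$ meets the sphere $\Sigma_r=\{|\mu|=r\}$ only for $r$ in an interval of length $O(\ell)$. By \eqref{eq:bezout}, \eqref{eq:level} and Chebyshev's inequality, there is $r\in[\tau,2\tau]$ such that, for all dyadic $\ell\in[1,\tau]$,
\[
\sum_{\substack{\Delta\text{ of side }\ell\\ \Delta\cap\Sigma_r\ne\emptyset}}|\Gamma_\Delta|\lessapprox\ell^{-n}\,\frac\ell\tau,
\]
and the set $\Omega_\ell=\{\mu\in\mathcal A:\ell(r\mu/|\mu|)=\ell\}$ has measure $\lessapprox\ell\tau^{n-1}$.

By compactness, $J_{\mu_0}$ has at least $\varrho$ singular values $\gtrsim\tau$ if $\mu_0\in\Sigma_r$. If $\mu$ and $\mu_0$ lie in a cube $\Delta$ of side $\ell$, then $|J_{\mu_0}x|\lesssim\ell$ on $E(\mu)$. Hence $|\bigcup_{\mu\in\Delta}E(\mu)|\lesssim(\ell/\tau)^\varrho$ whenever $\Delta$ meets $\Sigma_r$. Together with \eqref{eq:inclusion} and Lemma~\ref{lem:P}(3), this gives
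\begin{equation}\label{eq:volume}
|P(\Omega_\ell)|\lessapprox\ell^{-n}(\ell/\tau)^{\varrho+1}.
\end{equation}
Therefore $|\Omega_\ell|\,|P(\Omega_\ell)|\lessapprox(\tau/\ell)^{d_2-\varrho-2}$. The sets $\Omega_\ell$ cover $\mathcal A$, so $D(G)-d\le\max\{0,d_2-\varrho-2\}$.

Finally, $\varrho\ge2$, and $d_2\ge5$ forces $d_1\ge4$ and $d\ge9$. This completes the proof of Theorem~\ref{thm:D}. \qed

\begin{remark}\label{rem:range}
When $\varrho$ is large, the argument also reaches larger $p$. Both statements of Theorem~\ref{thm:main} hold with $s(p)=d(1/p-1/2)$ whenever
\[
p\le\frac{2(d_1+1)}{d_1+3}\qquad\text{and}\qquad(\varrho-d_2+1)\gamma\ge1.
\]
Indeed, for such $p$, \cite[Theorem~4.1]{Ni25R} gives $\|\mathbf 1_I(L^\mu)\|_{p\to2}^2\lesssim|\mu|$ for almost all bounded $\mu$ and all intervals $I$ of length $|\mu|$ that meet $\supp\psi$. By \eqref{eq:sampling} and the Hausdorff--Young inequality, $\|T_\theta\|_{p\to2}^2\lesssim\tau|\theta|^\gamma$ if $1+R|\mu_\theta|\sim\tau$. Using unit cubes throughout Step~4, we obtain $|P(\mathcal A)|\lessapprox\tau^{-\varrho-1}$, as in \eqref{eq:volume}. For the class of all these sectors, the square of the constant in Proposition~\ref{prop:sum}(1) is thus $\lessapprox R^{d\gamma}\tau^{1-(\varrho-d_2+1)\gamma}$. We conclude as in Section~\ref{sec:proof}.
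\end{remark}

\section{Proof of Theorem \ref{thm:free}}\label{sec:free}

On $N_{4,2}$, the matrices $J_\mu$ fill $\mathfrak{so}(4)$. Splitting into self-dual and anti-self-dual parts, we write $\mu=(\mu_+,\mu_-)\in\R^3\times\R^3$. We normalize these coordinates so that the two frequencies of $J_\mu$ are
\[
b_1=|\mu_+|+|\mu_-|,\qquad b_2=b(\mu)=\big||\mu_+|-|\mu_-|\big|.
\]
The rank drops on the cone $|\mu_+|=|\mu_-|$. The curvature of this cone enlarges the union of the sets $P(\mu)$, but it also yields a restriction estimate.

\subsection{The upper bound}
We decompose $T$ using cubes $\theta$ of side $\sim1/R$ in place of sectors. Let $\Theta$ be one of the $O(\log^2R)$ classes in which $1+R|\mu_\theta|\sim\tau$ and $\beta_\theta\sim\beta$. Here $1\le\beta\lesssim\tau\lesssim R$. The corresponding functions $\tilde\zeta_\theta$ are supported in the star-shaped set
\[
\Omega=\{|\mu|\le C\tau/R,\ b_2\le C\beta/R\},\qquad|\Omega|\lesssim V:=R^{-6}\tau^5\beta.
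\]

\textit{The volume.} Put $\tau'=\tau/\beta$. The set where $1+|\mu|\sim\tau'$ and $b_2\lesssim1$ is covered by $O((\tau')^4)$ radial tubes of unit width. On each tube the sets $P(\mu)$ are comparable, by Lemma~\ref{lem:P}(3), and $|E(\mu)|\lesssim(\tau')^{-2}$. By Lemma~\ref{lem:P}(5), we have $\|\nu\|_\mu\lesssim|\nu|/\tau'$ on the hyperplane of those $\nu$ for which the form $J_\nu$ vanishes on the plane of frequency $b_2$. So $|\Gamma(\mu)|\lesssim(\tau')^{-5}$. With Lemma~\ref{lem:P}(4), we get
\begin{equation}\label{eq:Sfree}
|S|\lesssim R^{16}\beta^{-10}(\tau')^{-3},\qquad\text{and so}\qquad|S|V\lesssim R^{10}\tau^2\beta^{-6}.
\end{equation}

\textit{The restriction estimate.} Koch and Ricci \cite{KoRi07} proved the following for the planar twisted Laplacian of frequency $b$ and $p\le6/5$. The projection onto the eigenspace for $e=(2k+1)b$ has squared $L^p\to L^2$ norm $O(b\,e^{\gamma-1})$. Put $e_j=(2k_j+1)b_j$ and $\pi_k=b_1b_2|(\psi m)(e_1+e_2)|^2$. By Minkowski's inequality, for $b_2>0$,
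\[
\|(\psi m)(L^\mu)\|_{p\to2}^2\lesssim a(\mu):=\sum_k\pi_k(e_1e_2)^{\gamma-1}.
\]
The inequalities of Hölder, Minkowski and Hausdorff--Young then give
\[
\alpha_\theta^2\lesssim\Big(\int_\theta a^{1/\gamma}\Big)^\gamma.
\]

Applying \eqref{eq:sampling} to the sum over $k_2$, we find $\sum_k\pi_k\lesssim1+Rb_2\lesssim\beta$ on $\Omega$. By Hölder's inequality,
\[
a^{1/\gamma}\lesssim\beta^{1/\gamma-1}a_1\quad\text{on }\Omega,\qquad\text{where }a_1=\sum_k\pi_k(e_1e_2)^{1-1/\gamma}.
\]
Since $\int_1^2|(\psi m)(te)|^2dt\lesssim1$ and $1-1/\gamma\ge-1/2$, we have
\[
\int_1^2a_1(t\mu)\,dt\lesssim\sum_{e_1+e_2\le8}b_1b_2(e_1e_2)^{1-1/\gamma}\lesssim1.
\]
As $\Omega$ is star-shaped, this implies $\int_\Omega a_1\lesssim V$. Hence the function
\[
w(\mu)=\Big(\int_{\mu'\in\Omega,\ |\mu'-\mu|\le C/R}a(\mu')^{1/\gamma}d\mu'\Big)^\gamma
\]
satisfies
\[
\sum_{\theta\in\Theta}\alpha_\theta^2|\tilde\zeta_\theta|^2\lesssim w,\qquad\|w\|_{1/\gamma}\lesssim(R^{-6}V)^\gamma\beta^{1-\gamma}.
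\]

We claim that the hypothesis of Proposition~\ref{prop:sum}(2) holds with
\begin{equation}\label{eq:Lambda}
\Lambda^2\lesssim(\beta/\tau)^{1-\gamma}\|w\|_{1/\gamma}.
\end{equation}
If $\beta\sim\tau$, this follows from the inequalities of Hölder and Hausdorff--Young. If $\beta\ll\tau$, then $|\mu_\pm|\sim\tau/R$ on the supports of the $\tilde\zeta_\theta$. We apply the Stein--Tomas theorem for $S^2$, valid for $p\le4/3$, in each factor $\R^3$. It bounds the average of $|\hat\phi|^2$ over a product of spheres of radii $\sim\tau/R$ by $C(\tau/R)^{-6(1-\gamma)}\|\phi\|_p^2$. The function $w$ is constant on these products, and $\int_\Omega w\lesssim V^{1-\gamma}\|w\|_{1/\gamma}$. This gives \eqref{eq:Lambda}.

Proposition~\ref{prop:sum}(2), \eqref{eq:Sfree} and \eqref{eq:Lambda} now yield
\[
\|T_\Theta\|_{p\to p}^2\lessapprox(|S|V)^\gamma(\beta^2/\tau)^{1-\gamma}
\lesssim R^{10\gamma}\tau^{3\gamma-1}\beta^{2-8\gamma}\lesssim R^{13\gamma-1}=R^{2s(p)}.
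\]
The positive statements follow from Proposition~\ref{prop:reduction}.

\subsection{The lower bound}
If statement (1) of Theorem~\ref{thm:main} holds for some $s$, then the Bochner--Riesz means are bounded for all $\delta>\max\{0,s-1/2\}$. It is therefore enough to assume that they are bounded on $L^p$ for some $\delta\ge0$, and to deduce that $\delta+1\ge13\gamma/2$.

Fix $\varphi\in C_c^\infty((1,2))$ with $\varphi=1$ near $3/2$, and put
\[
\cK=\int\varphi(t/R)e^{-it}\cH_{1-it}\,dt=F(L)\cH_{1/2},
\]
where $F(\lambda)=\int\varphi(t/R)e^{-it}e^{-(1/2-it)\lambda}dt$. For $\Re z>0$ and $\lambda\ge0$, we have
\[
e^{-z\lambda}=c_\delta\, z^{\delta+1}\int_0^\infty(\sigma-\lambda)_+^\delta e^{-z\sigma}d\sigma.
\]
Inserting this and integrating by parts in $t$, we obtain $F(\lambda)=\int_0^\infty(\sigma-\lambda)_+^\delta k(\sigma)\,d\sigma$ with $|k(\sigma)|\lesssim e^{-\sigma/2}R^{\delta+2}(1+R|\sigma-1|)^{-2}$. Hence $\|\cK\|_p\lesssim R^{\delta+1}$. It remains to show that, for large $R$,
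\begin{equation}\label{eq:lower}
\|\cK\|_p\gtrsim R^{13\gamma/2}.
\end{equation}

By rotation invariance, $\|\cK(x,\cdot)\|_p$ depends only on $|x|$. Take $x=(Ry,0,0,0)$, and use the linear coordinates $\xi,\eta\in\R^3$ defined by
\[
J_\mu=\begin{pmatrix}0&-\xi^\intercal/R\\ \xi/R&\eta\times{}\cdot\end{pmatrix},\qquad d\mu=cR^{-3}d\xi\,d\eta.
\]
We restrict $(y,\xi,\eta)$ to a small neighborhood of $(\frac32,\beta_0\mathbf e_3,\frac34\mathbf e_3)$, where $\beta_0>0$ is a small constant. Put $\beta=\langle\xi,\eta\rangle/|\eta|$. From $b_1^2+b_2^2=|\eta|^2+|\xi|^2/R^2$ and $b_1b_2=\langle\xi,\eta\rangle/R$, we get
\[
b_1=|\eta|+O(R^{-2}),\qquad Rb_2=\beta+O(R^{-2}).
\]
Let $x^{(1)},x^{(2)}$ be the components of $x$ in the two invariant planes. Since $|J_\mu x|=y|\xi|$,
\[
|x^{(1)}|^2=y^2(|\xi|^2-\beta^2)/|\eta|^2+O(R^{-2}),\qquad|x^{(2)}|^2=R^2y^2+O(1).
\]

Let $z=1-iRt$ with $1\le t\le2$. We use the right-hand side of \eqref{eq:mehler} in the first plane and the left-hand side in the second. The second factor equals
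\[
R^{-1}e^{-\frac i4Ry^2\beta\cot(t\beta)}\big(A(t)+O(R^{-1})\big),\qquad
A(t)=\frac{i\beta}{4\pi\sin(t\beta)}\exp\Big(-\frac{y^2\beta^2}{4\sin^2(t\beta)}\Big).
\]
Consequently,
\[
\cK^\mu(x)=\sum_{k\ge0}c_k\int\varphi(t)A(t)e^{iR\phi_k(t)}dt+O(R^{-1}),
\]
where $c_k=\frac{b_1}{2\pi}e^{-(2k+1)b_1}\cL_k(\frac12b_1|x^{(1)}|^2)$ decays geometrically and
\[
\phi_k(t)=t\big((2k+1)|\eta|-1\big)-\tfrac14y^2\beta\cot(t\beta).
\]
For $k\ge1$ we have $\phi_k'\ge1$, so these terms contribute $O(R^{-1})$ in total. The phase $\phi_0$ has negative second derivative on $[1,2]$ and a critical point near $3/2$. Stationary phase gives
\begin{equation}\label{eq:asymp}
\cK^\mu(x)=R^{-1/2}e^{iR\Phi(y,\xi,\eta)}\big(c(y,\xi,\eta)+O(R^{-1/2})\big),
\end{equation}
where $c$ is continuous, nonvanishing and independent of $R$. Here $\Phi=\phi(y,|\eta|,\beta)$ is the critical value of $\phi_0$. The function $\phi$ is smooth near $(\frac32,\frac34,0)$ and even in $\beta$. From $\beta\cot(t\beta)=1/t-t\beta^2/3+O(\beta^4)$, we find
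\[
\phi(y,b,\beta)=-y\sqrt{1-b}+\frac{y^3\beta^2}{24\sqrt{1-b}}+O(\beta^4).
\]

We check that the Hessian of $\Phi$ in $(\xi,\eta)$ is nondegenerate at the base point. By symmetry it splits into three $2\times2$ blocks. The block in $(\eta_3,\xi_3)$ is the Hessian of $\phi$ in $(b,\beta)$. It is nondegenerate at $\beta=0$, and hence for small $\beta_0$. For $j=1,2$, we have $\partial_{\xi_j}^2\Phi=0$ and $\partial_{\xi_j}\partial_{\eta_j}\Phi=\partial_\beta\phi/|\eta|$, which is nonzero for small $\beta_0>0$. We fix such a $\beta_0$.

Let $\chi_0\ge0$ be a smooth bump function with sufficiently small support near $(\beta_0\mathbf e_3,\frac34\mathbf e_3)$. Define $h$ on $\R^6$ by $\hat h(\mu)=\chi_0(\xi,\eta)e^{iR\Phi(y,\xi,\eta)}$. Plancherel's theorem and \eqref{eq:asymp} give
\[
\|h\|_2\lesssim R^{-3/2},\qquad\Big|\int\cK(x,u)\overline{h(u)}\,du\Big|\gtrsim R^{-7/2}.
\]
Stationary phase in six variables gives $\|h\|_\infty\lesssim R^{-3}\cdot R^{-3}$. Thus $\|h\|_{p'}\lesssim R^{-3/2-9\gamma/2}$, and
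\[
\|\cK(x,\cdot)\|_p\gtrsim R^{-2+9\gamma/2}
\]
uniformly for $y$ near $3/2$. The corresponding $x$ form a set of measure $\sim R^4$. Since $4/p=2+2\gamma$, integration in $x$ gives \eqref{eq:lower}. This proves Theorem~\ref{thm:free}. \qed

\end{document}
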